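\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
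\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{Sharp Bounds for Generating Periods by Derivatives of Period Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many derivatives of a period map are needed to generate the differential field of its coordinates. For a pure variation of Hodge structures of rank $n$ the answer is $n$, and for a mixed variation it is $\max(n,\fl{n^2/4})$. Both bounds are attained in every rank $n\geq2$ by complex variations of geometric origin. We also give a necessary and sufficient condition for the periods to be algebraic over this field. This makes a theorem of Bakker--Pila--Tsimerman effective with optimal bounds, and corrects it in the mixed case.
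\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Periods and Hodge filtrations}
Let $S$ be a smooth connected complex algebraic variety with function field $K=K(S)$, basepoint $s$ and universal cover $\tilde S$. Let $f:X\to S$ be a smooth, topologically locally trivial family and put $V=R^kf_*\CC$. The periods of $f$ are the integrals of algebraic de Rham classes over flat families of cycles. They generate over $K$ a field $K(V)$ of meromorphic functions on $\tilde S$. Transporting the Hodge filtrations of the fibers to $V_s$ gives the period map $\phi:\tilde S\to\check D$, where $\check D$ is a variety of flags in $V_s$.

Both constructions make sense more generally. By a \emph{variation} we mean a complex variation of mixed Hodge structures which is a subquotient of the complexification of an admissible graded-polarizable integral one. It has \emph{geometric origin} if it is obtained from the cohomology of algebraic families, or of families of pairs, by tensor operations and subquotients.

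\subsection{Comparison}
Let $K_r(\phi)$ be the field generated over $K$ by the coordinates of $\phi$ and their derivatives of order at most $r$ along algebraic vector fields. We obtain a tower
\[K_0(\phi)\subset K_1(\phi)\subset\cdots\subset K_\partial(\phi):=\bigcup_rK_r(\phi)\subset K(V).\]
For the universal elliptic curve, $K_2(\phi)=\CC(\tau,j,j',j'')$ is already $K_\partial(\phi)$, and the periods are algebraic over it. In general one wants to know where the tower stops, and how far its top is from $K(V)$.

\subsection{Main results}
Our main theorem answers the first question. Its general form, Theorem \ref{thm:general}, applies to arbitrary algebraic filtrations of flat bundles with regular singularities.

\begin{theorem}\label{thm:main}
Let $V$ be a variation of rank $n$ with period map $\phi$.
\begin{enumerate}[label=\alph*)]
\item If $V$ is pure, then $K_n(\phi)=K_\partial(\phi)$. Here $n$ may be replaced by the largest rank of an irreducible summand of the complex local system $V$.
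\item In general, $K_r(\phi)=K_\partial(\phi)$ for $r=\max(n,\fl{n^2/4})$.
\item In general, $K_\partial(\phi)$ is algebraic over $K_r(\phi)$ for $r=\max(n,\fl{n^2/4}-1)$.
\end{enumerate}
For every $n\geq 2$ all three bounds are optimal, already for variations of geometric origin on projective curves. The bound in (a) remains optimal if one only asks that the algebraic closures agree.
\end{theorem}

For the second question, let $\bG\subset\GL(V_s)$ be the Zariski closure of the monodromy group, and let $\bN\subset\bG$ be the subgroup fixing every point of $\phi(\tilde S)$. It is normalized by the monodromy, hence normal. We regard $\fg=\Lie\bG$ as a sub-variation of $\End(V)$.

\begin{theorem}\label{thm:kernel}
For every variation $V$ we have $K_\partial(\phi)=K(V)^{\bN}$. The group $\bN$ is finite if and only if both of the following hold:
\begin{enumerate}[label=(\roman*)]
\item no nonzero semisimple ideal of $\fg$ is a unitary sub-local system;
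\item no nonzero sub-local system of the center of $W_{-1}\fg$ is contained in $F^0\fg$.
\end{enumerate}
\end{theorem}

Thus, with $r$ as in (a) or (b), the field of periods has transcendence degree $\dim\bN$ over $K_r(\phi)$, and has degree $|\bN|$ when (i) and (ii) hold. For a smooth projective family, (ii) is automatic and $K_n(\phi)=K(V)^{\bN}$.

\subsection{Previous work}
Bertrand--Zudilin \cite{BZ} treated the universal abelian variety. Bakker--Pila--Tsimerman \cite[Theorems 1.1 and 3.9]{BPT} prove that $K_\partial(\phi)$ and $K(V)$ have the same algebraic closure when $\bN$ is finite, and state this for geometric $V$ having no summand $V_1\otimes V_2$ with $V_2$ unitary of infinite monodromy. For non-proper families that hypothesis does not suffice, since (ii) can fail; see \S\ref{sec:counter}.

Chiu \cite[Lemma 2.4 and Theorem 2.5]{Chiu}, building on \cite{BCFN}, shows that the $\bG$-orbits of the jets of $\phi$ of sufficiently high order form a principal $\bG/\bN$-bundle. The equality $K_\partial(\phi)=K(V)^{\bN}$ is essentially this statement in the language of fields, and we do not claim it as new. In both \cite{BPT} and \cite{Chiu} the order of the jets comes from Noetherianity and is not estimated. For the uniformization of a Shimura variety, $2$-jets have finite stabilizers by Mok--Pila--Tsimerman \cite[Proposition 7.2]{MPT}. In general a dimension count gives a quadratic bound. The content of Theorem \ref{thm:main} is the linear bound in the pure case and the exact values in all cases.

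The algebraic description of jets in \S2 is a form of Urbanik's jet correspondence \cite{Urb}. In \S3, the comparison of a curve of subspaces with a homogeneous model is in the spirit of Doubrov--Zelenko \cite{DZ}. The extremal filtration used there is modeled on those of Kempf \cite{Kempf} and Simpson \cite{Simpson}, and the use of elements of small rank is familiar from work on lengths of matrix algebras such as \cite{Shitov}.

\subsection{Outline of Paper}
In \S2 we describe the fields $K_r(\phi)$ by a decreasing sequence of associative algebras. In \S3, which is the core of the paper, we bound the number of derivatives needed to generate a differential algebra of matrices. In \S4.1 and \S4.2 we deduce the upper bounds and Theorem \ref{thm:kernel}. The counterexample is in \S4.3, and the examples showing optimality are in \S4.4.

\section{Riemann--Hilbert fields and jets}

Let $V$ be any complex local system of rank $n$ on $S$. Its flat bundle has a unique algebraic structure with regular singularities \cite{DelRH}, and we write $\cV$ for the $K$-vector space of rational sections. Let $F^\bullet$ be a filtration by algebraic subbundles. We call $(V,F^\bullet)$ a \emph{filtered local system}, and define $\phi$, $K_r(\phi)$, $\bG$ and $\bN$ as before.

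Let $\partial_1,\dots,\partial_d$ be the derivations dual to a transcendence basis of $K/\CC$. We write $\nabla_i$ for the corresponding commuting operators on $\cV$ and $\End(\cV)$, and call a subspace \emph{flat} if they preserve it. Parallel transport to $s$ is an isomorphism
\[T:\cV\otimes_KK(V)\to V_s\otimes_\CC K(V),\qquad \partial_i\circ T=T\circ\nabla_i,\]
where $K(V)$ is by definition generated over $K$ by the entries of $T$. We have $\phi=TF^\bullet$.

By \cite[\S2 and the proof of Proposition 2.4]{BPT}, the Zariski closure $Q$ of $T$ in the $K$-variety of isomorphisms $\cV\to V_s\otimes K$ is a left $\bG$-torsor with function field $K(V)$. It is also a right torsor under the $K$-group $\cG\subset\GL(\cV)$ which becomes $T^{-1}\bG T$ over $K(V)$.

\begin{defn}
Let $A_0\subset\End(\cV)$ be the algebra of endomorphisms preserving $F^\bullet$. For $0\leq r\leq\infty$ put
\[A_r=\{x:\nabla^\alpha x\in A_0\text{ for all }|\alpha|\leq r\},\qquad \cG_r=\cG\cap A_r.\]
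\end{defn}

By the Leibniz rule each $A_r$ is a $K$-subalgebra, so $\cG_r$ is an algebraic subgroup of $\cG$. We have $\nabla_iA_{r+1}\subset A_r$, and $A_\infty$ is the largest flat subspace of $A_0$.

\begin{proposition}\label{prop:jets}
The transcendence degree of $K_\partial(\phi)$ over $K_r(\phi)$ is $\dim\cG_r-\dim\cG_\infty$, and the two fields are equal if and only if $\cG_r=\cG_\infty$. Moreover $K_\partial(\phi)=K(V)^{\bN}$.
\end{proposition}

\begin{proof}
Let $R=K[\epsilon_1,\dots,\epsilon_d]/(\epsilon_1,\dots,\epsilon_d)^{r+1}$. The operator $\tau=\exp(\sum\epsilon_i\nabla_i)$ is a semilinear automorphism of $\cV\otimes R$, so $F^\bullet_R:=\tau(F^\bullet\otimes R)$ is a flag of direct summands. The rule $g\mapsto gF_R^\bullet$ defines a $K$-morphism $\Psi_r$ from $Q$ to the scheme of $d$-dimensional $r$-jets in $\check D$. Since $T$ intertwines $\nabla_i$ and $\partial_i$, the point $\Psi_r(T)$ is the Taylor expansion of $\phi$ to order $r$. Hence $K_r(\phi)$ is the function field of $\Psi_r(Q)$.

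An endomorphism $x$ of $\cV$ preserves $F_R^\bullet$ if and only if
\[\tau^{-1}x\tau=\sum_{|\alpha|\leq r}\frac{(-\epsilon)^\alpha}{\alpha!}\nabla^\alpha x\]
preserves $F^\bullet\otimes R$, that is, if and only if $x\in A_r$. Preserving $F_R^\bullet$ is a linear condition, so this description persists after extending scalars. Over $\overline K$ we therefore have $\Psi_r(Q)\cong\cG/\cG_r$, compatibly with truncation of jets. As $A_r=A_\infty$ for large $r$, the first sentence follows.

Since $A_\infty$ is flat, $T(A_\infty\otimes K(V))T^{-1}$ is spanned by constant matrices. A constant matrix lies in it exactly when it preserves $\phi$. So $T\cG_\infty T^{-1}=\bN$ over $K(V)$, and for large $r$ the fibers of $\Psi_r$ are the $\bN$-orbits.
\end{proof}

\section{Algebras generated by derivatives}

In this section $K$ is any field of characteristic zero with derivations $\partial_1,\dots,\partial_d$, and $\cV$ is an $n$-dimensional $K$-vector space with a connection. Subalgebras contain $1$ unless they are called nilpotent.

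\begin{theorem}\label{thm:algebra}
Let $C_0\subset\End(\cV)$ be a subalgebra. Let $C_{j+1}$ be generated by $C_j$ and the $\nabla_iC_j$, and put $B=\bigcup_jC_j$. Then $C_r=B$ in each of the following cases:
\begin{enumerate}[label=\alph*)]
\item $B$ is semisimple and $r=n$;
\item $r=\max(n,\fl{n^2/4})$;
\item there is at most one $K$-algebra homomorphism $B\to\overline K$, and $r=\max(n,\fl{n^2/4}-1)$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to one derivation}
Adjoin indeterminates $u_{i,l}$, for $1\leq i\leq d$ and $l\geq0$, to obtain a field $K'$. Give it the derivation $\delta$ with $\delta|_K=\sum_i u_{i,0}\partial_i$ and $\delta u_{i,l}=u_{i,l+1}$, and extend $\nabla=\sum_i u_{i,0}\nabla_i$ to $\cV\otimes K'$ by the Leibniz rule.

Every $\nabla$-stable subspace of $\End(\cV)\otimes K'$ comes from a flat subspace of $\End(\cV)$. Indeed, write it as the graph of a matrix $z$ with respect to a decomposition defined over $K$. Stability reads $\delta z=\sum_i u_{i,0}P_i(z)$, with polynomial maps $P_i$ defined over $K$. If $z$ involves some $u_{i,l}$ and $l$ is maximal, then only the left side involves $u_{i,l+1}$. So $z$ is defined over $K$, and $\partial_iz=P_i(z)$ for each $i$, which is flatness.

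Consequently the algebras generated from $C_0\otimes K'$ using $\nabla$ lie in the $C_j\otimes K'$ and have union $B\otimes K'$. We may therefore assume for the rest of \S3 that $K$ is algebraically closed and has a single derivation. We write $x'=[\nabla,x]$ for $x\in\End(\cV)$.

\subsection{Nilpotent operators}
We first treat a model in which the connection is replaced by a nilpotent linear map.

\begin{lemma}\label{lem:nilpotent}
Let $U_1,U_2$ be finite-dimensional vector spaces, each with a nilpotent endomorphism $\theta$, and let $W_i\subset U_i$ be subspaces. If $x:U_1\to U_2$ satisfies $(\ad\theta)^l(x)W_1\subset W_2$ for $0\leq l\leq\codim W_1+\dim W_2$, then it does so for all $l$.
\end{lemma}

\begin{proof}
Let $U$ be a space with a nilpotent endomorphism $\theta$, and let $W\subset U$ have codimension $c$. Let $\cW\subset U\otimes\cO_{\PP^1}$ be the subbundle whose fiber at $t\neq\infty$ is $e^{t\theta}W$. It is equivariant for $\Ga$, acting on $\PP^1$ by translation and on $U$ through $\theta$. We claim that $H^1(\cW(c-1))=0$, or equivalently that $\cW(c)$ is globally generated.

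This is clear for $c=0$. For $c>0$ choose $W^+\supset W$ of codimension $c-1$ in $U$, and let $\cL=\cW^+/\cW$. By induction $\cW^+(c-1)$ is globally generated. Hence the image of
\[H^0(\cW^+(c-1))\to H^0(\cL(c-1))\]
is a $\Ga$-stable linear system without base points. A line bundle on $\PP^1$ has a unique $\Ga$-linearization, so the target is the space of polynomials of degree at most some $b$, with the translation action. The image contains a polynomial of degree $b$, because $\infty$ is not a base point, and it is closed under differentiation. So the map is onto, and $H^1(\cW(c-1))$ injects into $H^1(\cW^+(c-1))=0$. This proves the claim.

Apply the claim to $W_1\subset U_1$ and $W_2^\perp\subset U_2^\vee$. The spaces $e^{t\theta}W_1$ are spanned by polynomial sections $v(t)$ of degree at most $\codim W_1$, and the spaces $(e^{t\theta}W_2)^\perp$ by polynomial sections $w(t)$ of degree at most $\dim W_2$. The hypothesis, applied to the expansion of $e^{-t\theta}xe^{t\theta}$, shows that $\langle w(t),xv(t)\rangle$ vanishes at $0$ to order greater than $\codim W_1+\dim W_2$. It is therefore zero, and $e^{-t\theta}xe^{t\theta}W_1\subset W_2$ for all $t$.
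\end{proof}

\subsection{The full matrix algebra}
Put $M=\End(\cV)$. A \emph{generating chain} is a sequence of subalgebras $C_0\subset C_1\subset\cdots$ of $M$, with $C_j'\subset C_{j+1}$, such that $C_0$ lies in no proper flat subalgebra. In that case $\cV$ has no flat $C_0$-submodule other than $0$ and $\cV$, since the stabilizer of a flat subspace is a flat subalgebra.

\begin{proposition}\label{prop:full}
Let $C_\bullet$ be a generating chain. Suppose $1=\sum_ie_i$, where the $e_i\in C_0$ are orthogonal idempotents of ranks $n_i>0$ with $e_i'=0$. Put $\Phi=\sum_i(n_i-1)$. Then $C_{\Phi+1}=M$. In particular, $C_n=M$ for every generating chain.
\end{proposition}

The proof is by induction on $\Phi$. Steps 1 and 2 show how to finish once a large enough semisimple subalgebra appears early in the chain. The remaining steps produce one by degenerating to Lemma \ref{lem:nilpotent}.

\begin{proof}
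\emph{Step 1: idempotents of rank one.} For a subspace $P$ of $\cV$ or $\cV^\vee$ stable under the $e_i$, put $\nu(P)=\sum_i\max(\dim e_iP-1,0)$, so that $\nu(P)\leq\Phi$. We show that the proposition holds if some $C_j$ contains an idempotent $f$ of rank one with
\[\nu(C_jf\cV)\geq j-1\quad\text{and}\quad\nu(\cV^\vee fC_j)\geq j-1.\]
For $l\geq j$ let $P_l=C_lf\cV$. For $c\in C_l$ and $v\in f\cV$ we have $\nabla(cv)=(cf)'v+cf\nabla v$, so $\nabla P_l\subset P_{l+1}$. If $P_l\neq\cV$, then $P_l$ is not flat. Some $e_iP_l$ is then not flat, so it is nonzero and strictly contained in $e_iP_{l+1}$. Thus $\nu(P_{l+1})>\nu(P_l)$. If $P_{\Phi+1}\neq\cV$ we would get $\nu(P_{\Phi+2})\geq\Phi+1$, which is impossible. So $C_{\Phi+1}f\cV=\cV$, and dually $\cV^\vee fC_{\Phi+1}=\cV^\vee$. Hence $C_{\Phi+1}fC_{\Phi+1}=M$.

Taking $j=0$ and $f=e_i$ settles the case where some $n_i=1$, which includes the case $\Phi=0$. From now on all $n_i\geq2$.

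\medskip
\emph{Step 2: semisimple subalgebras.} Let $E\subset C_j$ be a semisimple subalgebra with matrix units $e^c_{ab}$, where $c$ indexes the simple factors. Let $m_c$ be the rank of $e^c_{11}$, and put
\[\Phi(E)=\sum_c(m_c-1),\qquad \Gamma=\sum_{c,a}(e^c_{a1})'e^c_{1a}\in C_{j+1}.\]
We claim that
\begin{equation}\label{eq:morita}
\text{if }\Phi(E)<\Phi,\ l\geq j\text{ and }\Gamma\in C_l,\quad\text{then}\quad C_{l+\Phi(E)+1}=M.
\end{equation}
The connection $\nabla-\Gamma=\sum e^c_{a1}\nabla e^c_{1a}$ commutes with every matrix unit. Since $\Gamma\in C_l$, the sequence $C_l\subset C_{l+1}\subset\cdots$ is a generating chain for it. Let $e=\sum_ce^c_{11}$. The map $C\mapsto eCe$ is a bijection from subalgebras of $M$ containing $E$ to subalgebras of $\End(e\cV)$ containing all the $e^c_{11}$. Both it and its inverse preserve flatness for $\nabla-\Gamma$. So the $eC_{l+i}e$ form a generating chain on $e\cV$, and induction gives \eqref{eq:morita}.

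Let $J$ be the radical of $C_0$. By the Wedderburn--Malcev theorem $C_0=E\oplus J$, with $E$ semisimple and containing the $e_i$. Let $p_c$ be the sizes of the factors of $E$. Then
\[\Phi(E)\leq\sum_cp_c(m_c-1)=n-\sum_cp_c\leq\Phi.\]
Equality on the right means that the $e_i$ are primitive in $E$. In that case all $m_c\geq2$, and equality on the left forces all $p_c=1$. So either $\Phi(E)<\Phi$ and we are done by \eqref{eq:morita} with $l=1$, or
\[C_0=\bigoplus_iKe_i\oplus J.\]
We assume the latter. Since $C_0$ generates, $J\neq0$.

\medskip
\emph{Step 3: an extremal filtration.} Consider bases $(v_a)$ of $\cV$ in which each vector lies in some $e_i\cV$. Attach a directed graph to such a basis. It has a $\nabla$-edge $a\to b$ if $v_b$ occurs in $\nabla v_a$, and a $J$-edge $a\to b$ if $v_b$ occurs in $xv_a$ for some $x\in J$. The graph is strongly connected, because $\cV$ has no proper nonzero flat $C_0$-submodule. So some simple cycle contains a $J$-edge. Let $\mu$ be the minimum over these cycles of
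\[\frac{\text{number of $\nabla$-edges}}{\text{number of $J$-edges}}.\]
As the basis varies, $\mu$ takes finitely many values. It is positive for a basis in which $J$ is strictly triangular. Fix a basis for which $\mu$ is maximal.

Give the $\nabla$-edges weight $-1$ and the $J$-edges weight $\mu$. No cycle has positive weight, so we may let $w_a$ be the largest weight of a walk ending at $a$, the empty walk included. Filter $\cV$ by letting $\cV^{\geq w}$ be spanned by the $v_a$ with $w_a\geq w$. We say that an operator has degree at least $\beta$ if it maps each $\cV^{\geq w}$ into $\cV^{\geq w+\beta}$. It then has a \emph{symbol}, an operator of degree $\beta$ on $\gr\cV$.

The $e_i$ have degree at least $0$, and we use the same names for their symbols. The connection has degree at least $-1$. Its symbol $\theta$ is $K$-linear and nilpotent, and commutes with the $e_i$. The elements of $J$ have degree at least $\mu$; let $X$ be the space of their symbols of degree $\mu$.

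Choose a composition series of $\gr\cV$ as a graded module for the $e_i$, $\theta$ and $X$. We claim that $X$ acts nontrivially on some factor $U$. Suppose not. Take a homogeneous basis of $\gr\cV$ adapted to the series and to the $e_i$, and lift it to $\cV$ compatibly with the $e_i$. In the new graph, the degree of the basis vectors changes along each edge by at least the weight of that edge. On a cycle of ratio at most $\mu$ these inequalities are all equalities, so every edge comes from a nonzero matrix entry of $\theta$ or of an element of $X$. The former edges move weakly down the composition series and the latter move strictly down. So there is no such cycle, contradicting the maximality of $\mu$.

Fix such a factor $U$. Let $p_i=\dim e_iU$ and $p=\dim U$, and let $\sigma$ be the number of nonzero $p_i$. As $\mu>0$, we have $p\geq2$. Set
\[j=p-\sigma+1\ \text{ if }p>\sigma,\qquad j=0\ \text{ if }p=\sigma.\]

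\medskip
\emph{Step 4: the symbols of $C_j$.} Let $D_l$ be the graded algebra generated by the $e_i$ and the $(\ad\theta)^hX$ with $h\leq l$, and let $D=\bigcup_l D_l$. If $x$ has symbol $\bar x$, then $x'$ has symbol $[\theta,\bar x]$. So every homogeneous element of $D_l$ is the symbol of an element of $C_l$. We claim that $D_j\to\End(U)$ is onto.

First, $U$ is a simple $D$-module. The group $\Ga\rtimes\Gm$ defined by $\theta$ and the grading (with denominators cleared) acts on the projective variety of $D$-submodules of any given dimension. If that variety is nonempty, it has a fixed point by Borel's theorem. A fixed point is a graded $\theta$-stable submodule, hence is $0$ or $U$.

By Burnside's theorem it now suffices to show that every $D_j$-submodule $W\subset U$ is a $D$-submodule. If $p=\sigma$, then $\theta$ vanishes on $U$ and this is clear. Otherwise apply Lemma \ref{lem:nilpotent} to $x\in e_aXe_b$ and the subspaces $e_bW\subset e_bU$ and $e_aW\subset e_aU$. We may assume $e_bW\neq0$ and $e_aW\neq e_aU$. Then $\codim e_bW+\dim e_aW$ equals $p_a$ if $a=b$, and is at most $p_a+p_b-2$ if $a\neq b$. Both numbers are at most $j$, which proves the claim.

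\medskip
\emph{Step 5: lifting matrix units.} The algebra $\End(U)$ is a graded direct factor of $\Lambda=D_j/\rad D_j$. Choose a homogeneous basis $u_1,\dots,u_p$ of $U$ with $u_a\in e_{i(a)}U$, and let $\varepsilon_{ab}\in\Lambda$ be the corresponding matrix units. Let $m$ be the multiplicity of $U$ as a composition factor of the $D_j$-module $\gr\cV$.

Let $R\subset C_j$ be the algebra of elements of degree at least $0$ whose symbol of degree $0$ lies in $D_j$. It maps onto the degree $0$ part of $\Lambda$ with nilpotent kernel. So the $\varepsilon_{aa}$ lift to orthogonal idempotents $f_a\in e_{i(a)}Re_{i(a)}$. Taking traces shows that each $f_a$ has rank $m$.

Choose $y_a\in f_aC_jf_1$ and $z_a\in f_1C_jf_a$ whose symbols are homogeneous lifts of $\varepsilon_{a1}$ and $\varepsilon_{1a}$ to $D_j$, with $y_1=z_1=f_1$. Then $z_ay_a\in f_1Rf_1$ differs from $f_1$ by a nilpotent element. After multiplying $z_a$ by a unit of $f_1Rf_1$ we have $z_ay_a=f_1$, and comparing ranks gives $y_az_a=f_a$. The $y_az_b$ are therefore matrix units.

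Let $E\subset C_j$ be the semisimple algebra spanned by the $y_az_b$ and the idempotents $e_i-\sum_{i(a)=i}f_a$. Let $\sigma_0\leq\sigma$ be the number of $i$ with $n_i=mp_i$. Then $\Phi(E)=m-1+\sum_i\max(n_i-mp_i-1,0)$, so
\begin{equation}\label{eq:drop}
\Phi-\Phi(E)=(p-\sigma)+(m-1)(p-1)+(\sigma-\sigma_0).
\end{equation}

\medskip
\emph{Step 6: conclusion.} If $m=1$, then $C_jf_1\cV$ contains every $f_a\cV$. So $\nu(C_jf_1\cV)\geq p-\sigma\geq j-1$. The same holds dually, and Step 1 applies.

Let $m\geq2$. If $\Phi-\Phi(E)\geq j+1$, we are done by \eqref{eq:morita} with $l=j+1$. By \eqref{eq:drop}, this inequality fails only when $m=p=2$ and $\sigma=\sigma_0=1$. In that case $j=2=\Phi-\Phi(E)$, so it is enough to arrange that $\Gamma=f_1'f_1+y_2'z_2$ lies in $C_2$.

Here $U=e_iU$ for a single $i$, and $f_1+f_2=e_i$, so $e_i\Lambda e_i=\End(U)$. Choose $x\in e_iJe_i$ whose symbol $\bar x\in X$ is nonzero on $U$, and choose the basis with $u_2=\bar xu_1$. Simplicity of $U$ forces $\theta u_2=cu_1$ with $c\neq0$, so $[\theta,\bar x]$ acts on $U$ as $c(\varepsilon_{11}-\varepsilon_{22})$. Thus $\frac12(e_i+c^{-1}x')\in R\cap C_1$ lifts $\varepsilon_{11}$. Take for $f_1$ an idempotent lift which is a polynomial without constant term in this element, and put $f_2=e_i-f_1$ and $y_2=f_2xf_1$. Then $f_1,y_2\in C_1$ and $z_2\in C_2$, so $\Gamma\in C_2$.
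\end{proof}

\subsection{Algebras with a radical}
We need one more elementary bound.

\begin{lemma}\label{lem:mantel}
A nilpotent subalgebra $J\subset M_\ell(K)$ satisfies $\dim J/J^2\leq\fl{\ell^2/4}$.
\end{lemma}

\begin{proof}
Make $J$ strictly upper triangular. Take initial terms for a diagonal one-parameter subgroup under which the matrix units $E_{ab}$, $a<b$, have distinct weights. Then $\ini(J)$ and $\ini(J^2)$ are spanned by matrix units, and $\ini(J)^2\subset\ini(J^2)$. Exactly $\dim J/J^2$ units lie in $\ini(J)$ but not in $\ini(J^2)$. Since $E_{ab}E_{bc}=E_{ac}$, they are the edges of a triangle-free graph on $\ell$ vertices. By Mantel's theorem such a graph has at most $\fl{\ell^2/4}$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
The radical $J=\{x\in B:\tr(xB)=0\}$ of $B$ is flat. Derivations kill central idempotents, so each simple factor of $B/J$ inherits a derivation. Note that the images of the $C_j$ in the quotient of $B$ by any flat ideal increase strictly until they fill it.

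Let $\ell$ be the length of the $B$-module $\cV$, and let $t$ be minimal with $C_t+J=B$. We claim that
\begin{equation}\label{eq:t}
t\leq n-\ell+1,\qquad\text{and}\qquad t=0\ \text{ if }\ell=n.
\end{equation}
If $\ell=n$, then $B/J$ is a product of copies of $K$. Its subalgebras are spanned by idempotents and so are flat, whence $t=0$.

Suppose $\ell<n$. The derivation on a factor $M_b(K)$ of $B/J$ differs from the entrywise one by an inner derivation, so it comes from a connection on $K^b$. By Proposition \ref{prop:full}, $C_b$ maps onto this factor. If two factors have the same size $b$, then the image of $C_{b+1}$ in their product has dimension greater than $b^2$, by strict growth. So the two projections have different kernels on $C_{b+1}$. Let $p\geq2$ be the largest size of a factor. The Chinese remainder theorem now gives $t\leq p$ if only one factor has size $p$, and $t\leq p+1$ otherwise. In the first case $n-\ell\geq p-1$, and in the second $n-\ell\geq2p-2\geq p$. This proves \eqref{eq:t}, and with it (a).

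Let $\lambda$ be the length of $J/J^2$ as a $B/J$-bimodule. For $j\geq t$, the images of $C_j\cap J$ in $J/J^2$ are sub-bimodules, and they increase strictly until they fill it. A subalgebra mapping onto $B/J^2$ is all of $B$. Hence $C_{t+\lambda}=B$.

Choose an idempotent $e\in B$ whose image in each factor of $B/J$ is primitive. Then $\dim e\cV=\ell$ and $BeB=B$, so $\lambda=\dim eJe/(eJe)^2\leq\fl{\ell^2/4}$ by Lemma \ref{lem:mantel}. If $\ell=n$, this gives $t+\lambda\leq\fl{n^2/4}$. If $\ell<n$, it gives
\[t+\lambda\leq n+\fl{(\ell-2)^2/4}.\]
The right side equals $n$ for $\ell\leq3$. For $4\leq\ell\leq n-1$ it is at most $\fl{n^2/4}+2-\fl{n/2}$. This proves (b). It also proves (c), unless $\ell=n$ or $(n,\ell)=(5,4)$.

In these two cases the hypothesis of (c) gives $B/J=K$ and $B/J=K\times M_2(K)$ respectively. Let $\eta\in C_t$ be an idempotent lifting the unit of the factor $K$. The ideal $I=J^2+B(1-\eta)B$ is flat, and $B/I=K\oplus\eta(J/J^2)\eta$. If $B/I\neq K$, then some $x\in C_0$ maps to a nonzero element of its radical. Then $\eta x\eta$ lies in $C_t\cap J$ but not in $J^2$, so $C_{t+\lambda-1}=B$, as required.

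Finally suppose $\eta(J/J^2)\eta=0$. If $\ell=n$, then $\lambda=0$. If $(n,\ell)=(5,4)$, take $e=\eta+f$ with $f$ an idempotent of rank one. Since $fJf=0$, the spaces $\eta Jf$ and $fJ\eta$ are mutually annihilating spaces of vectors and covectors of the three-dimensional space $\eta\cV$. So $\lambda\leq3$ and $t+\lambda\leq5$.
\end{proof}

\section{Variations of Hodge structures}

We use the following standard facts about a variation $V$.
\begin{enumerate}
\item Its Hodge filtration is algebraic, so $V$ is a filtered local system (see \cite[\S2.3]{BBT}).
\item The Lie algebra $\fg$ is a sub-variation of $\End(V)$, and $\fg/W_{-1}\fg$ is semisimple \cite{Andre}. In particular the radical of $\bG$ is unipotent.
\item If $V$ is pure, it is a direct sum of variations whose local systems are irreducible. An irreducible local system underlies at most one polarizable complex variation, up to a shift of the bigrading \cite[1.12--1.13]{DelFin}.
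\end{enumerate}
The first two are usually stated for integral variations, and they pass to subquotients.

\subsection{The number of derivatives}

\begin{theorem}\label{thm:general}
Let $(V,F^\bullet)$ be a filtered local system of rank $n$.
\begin{enumerate}[label=\alph*)]
\item If $V$ is irreducible, then $K_n(\phi)=K(V)^{\bN}$.
\item In general, $K_r(\phi)=K(V)^{\bN}$ for $r=\max(n,\fl{n^2/4})$.
\item If the radical of $\bG$ is unipotent, then $K(V)^{\bN}$ is algebraic over $K_r(\phi)$ for $r=\max(n,\fl{n^2/4}-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_0\subset A_r$ be a subalgebra, and define $C_j$ and $B$ as in Theorem \ref{thm:algebra}. Then $C_j\subset A_{r-j}$ for $j\leq r$. If $C_r=B$, then $B$ is a flat subspace of $A_0$, and so $C_0\subset A_\infty$.

For (b), take $C_0=A_r$. Theorem \ref{thm:algebra}(b) gives $A_r=A_\infty$, and Proposition \ref{prop:jets} concludes. For (a), take $C_0=A_n$. The subspace $(\rad B)\cV$ is flat and proper, hence zero. So $B$ is semisimple and Theorem \ref{thm:algebra}(a) applies.

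For (c), let $C_0$ be generated by $\Lie\cG_r=\Lie\cG\cap A_r$. Then $B$ is generated by a flat subspace of $\Lie\cG$. This corresponds under $T$ to a monodromy-stable subspace of $\fg$, which is an ideal. Such an ideal is the sum of a semisimple subalgebra and a subalgebra of the radical of $\fg$, so it is spanned by nilpotent matrices. Hence $B$ has at most one character, and Theorem \ref{thm:algebra}(c) gives $\Lie\cG_r=\Lie\cG_\infty$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:main}]
Parts (b) and (c) follow from Theorem \ref{thm:general} and facts (1) and (2). For (a), decompose $V$ as in (3). The period map is then the product of the period maps $\phi_a$ of the summands, so $K_r(\phi)$ is the compositum of the $K_r(\phi_a)$. Apply Theorem \ref{thm:general}(a) to each summand.
\end{proof}

Up to algebraic closure, the bound in the pure case can be made to depend only on $\fg$.

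\begin{corollary}\label{cor:lie}
Let $V$ be pure, and suppose every simple factor of $\fg$ has a nontrivial representation of dimension at most $r$. Then $K_\partial(\phi)$ is algebraic over $K_r(\phi)$.
\end{corollary}

\begin{proof}
After passing to a finite \'etale cover, $\bG$ is connected. Then $\Lie\cG$ is a direct sum of flat simple ideals, none of which has a proper nonzero flat subspace. The parabolic subalgebra $\Lie\cG_0$ is the sum of its intersections with these ideals, and hence so is $\Lie\cG_r$. Let $\fs$ be one of them with $\fs\cap A_r\neq0$. We must show that $\fs\subset A_0$.

Over $K(V)$, identify $\fs$ with a simple factor of $\fg$, and let $U$ be a nontrivial irreducible representation of it with $\dim U\leq r$. The derivatives of $\fs\cap A_r$ span $\fs$, so they generate $\End(U)$. By Theorem \ref{thm:algebra}(a), those of order at most $r$ already do, and they lie in $\fs\cap A_0$. A proper parabolic subalgebra acts reducibly on $U$, so $\fs\cap A_0=\fs$.
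\end{proof}

\begin{rem}
For factors of type $A$ or $C$, the bound in Corollary \ref{cor:lie} is the Coxeter number. We do not know whether the Coxeter number suffices for the other types.
\end{rem}

\subsection{The kernel of the monodromy action}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
The equality of fields is part of Proposition \ref{prop:jets}. The ideal $\fn=\Lie\bN$ is the largest sub-local system of $\fg$ contained in $F^0\fg$. A nonzero ideal of a nilpotent Lie algebra meets the center, so (ii) is equivalent to $\fn\cap W_{-1}\fg=0$. When this holds, $\fn$ is semisimple by (2). It therefore suffices to show that a monodromy-stable semisimple ideal $\fs\subset\fg$ lies in $F^0\fg$ if and only if it is unitary. Both properties can be checked on a finite \'etale cover, so we may assume that $\bG$ is connected and $\fs$ is simple.

At each point of $S$, the torus defining the Deligne bigrading acts on $\fg$ by automorphisms. Being connected, it preserves each of the finitely many simple ideals. So $\fs$ is bigraded, and it maps isomorphically onto an irreducible sub-variation of $\gr_0^W\fg$. The Killing form pairs $\fs^{p,-p}$ perfectly with $\fs^{-p,p}$. Hence $\fs\subset F^0\fg$ if and only if $\fs$ has a single Hodge type. If it has a single type, its polarization is definite and it is unitary. Conversely, a unitary local system underlies a polarized variation with a single type, and by (3) this is the given one up to a shift.
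\end{proof}

\subsection{Punctured abelian surfaces}\label{sec:counter}
We show that condition (ii) is not implied by the hypothesis of \cite[Theorem 1.1(b)]{BPT}. Let $A$ be an abelian surface and $S=(A\setminus A[2])/\{\pm1\}$. Let $f:X\to S$ be the open subfamily of $A\times S$ with fibers $A\setminus\{a,-a\}$, and put $V=R^3f_*\CC(2)$. By duality the fibers of $V$ are the groups $H_1(A,\{a,-a\};\CC)$, so there is an exact sequence
\[0\to H_1(A,\CC)\to V\to\chi\to0,\]
where $\chi$ has rank one, order two and type $(0,0)$.

We have $\pi_1(S)=H_1(A,\ZZ)\rtimes\{\pm1\}$, and $\gamma\in H_1(A,\ZZ)$ adds $2\gamma$ to a path from $-a$ to $a$. Hence $\fg=\Hom(\chi,H_1(A,\CC))$. The Hodge structure $H_1(A)$ is constant, so $F^0\fg$ is a sub-local system of rank $2$. Therefore
\[\trdeg_KK(V)=4,\qquad\trdeg_KK_\partial(\phi)=2.\]

On the other hand, a sub-local system of $V$ not contained in $H_1(A,\CC)$ is all of $V$, so $V$ is indecomposable and not semisimple. Its rank is $5$, so if $V=V_1\otimes V_2$ with $V_2$ unitary, then $V_2$ has rank one. Since $H_1(S,\ZZ)$ is finite, $V_2$ has finite monodromy. Thus the hypothesis of \cite[Theorem 1.1(b)]{BPT} holds and its conclusion does not. The proof there treats $\fn$ as defined over $\mathbb R$, which fails here.

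\subsection{Necessity of the bounds}

\subsubsection{Ball quotients}
Fix a quartic CM field. For $a\geq2$, take a hermitian form of rank $a$ over it which has signature $(1,a-1)$ at one infinite place and is definite at the other. A sufficiently small congruence subgroup of its special unitary group gives a smooth projective ball quotient $Y_a$, carrying an abelian scheme on which the field acts up to isogeny \cite{Shimura}. The first cohomology of this scheme splits into four eigenspaces of rank $a$. Two are unitary. The other two are dual to one another, with Hodge numbers $(h^{1,0},h^{0,1})=(1,a-1)$ and $(a-1,1)$, and have $\bG=\SL_a$ by the Borel density theorem. By the Lefschetz theorem, monodromy groups do not change on restriction to a smooth complete intersection curve.

\subsubsection{The pure case}
Let $S$ be such a curve in $Y_n$, and let $V$ be the eigenspace with Hodge numbers $(1,n-1)$. Then $\bN$ is the center of $\SL_n$, so $\trdeg_KK_\partial(\phi)=n^2-1$. The map $\phi$ takes values in $\PP^{n-1}$, so $K_{n-1}(\phi)$ is generated over $K$ by $n(n-1)$ functions. Hence $K_\partial(\phi)$ is transcendental over $K_{n-1}(\phi)$. This proves the optimality of Theorem \ref{thm:main}(a), and of (b) and (c) for $n\leq4$.

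The whole first cohomology of the abelian scheme has the same fields $K_r(\phi)$. So the bound by the largest rank of an irreducible summand is also attained by smooth projective families.

\subsubsection{A mixed variation}
Let $n\geq5$, $a=\fl{n/2}$, $b=n-a$ and $q=ab=\fl{n^2/4}$. On a complete intersection curve $S\subset Y_a\times Y_b$ we have variations $V_1,V_2$ of weight one, with Hodge numbers $(1,a-1)$ and $(b-1,1)$ and joint monodromy group $\SL_a\times\SL_b$. The variation $H=\Hom(V_1,V_2)$ is irreducible of rank $q$ and weight $0$. Its Hodge bundles $H^{0,0}$ and $H^{-1,1}$ have ranks $n-2$ and $1$.

By Deligne's theorem (see \cite[\S2]{Zucker}), $H^1(S,H)$ is pure of weight one, and its $(0,1)$-part is the first hypercohomology group of the complex $H^{0,0}\to H^{-1,1}\otimes\Omega^1_S$. This complex has Euler characteristic
\[\deg H^{0,0}-\deg H^{-1,1}-(n-1)(g(S)-1).\]
Replace $S$ by a double cover with many branch points. The degrees double, the genus becomes as large as we like, and the monodromy group is unchanged. We may thus assume that the Euler characteristic is negative, so that $H^1(S,H)$ contains a line $L$ of type $(0,1)$.

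As $y\in S$ varies, the sequences
\[0\to H_y\to H^1(S,\{y\};H)\to H^1(S,H)\to0\]
form an extension of variations. They have geometric origin: if $Z\to S$ is the product of the two abelian schemes, the middle term is a subquotient of $H^3(Z,Z_y)(1)$. The middle term is also the space of cocycles of $\pi_1(S,y)$ with values in $H_y$, and a loop $\gamma$ changes a cocycle $c$ by the coboundary of $c(\gamma)$, up to sign. So the pullback of the extension to $L$ does not split as a local system. Tensor it with $V_1$ and push out along $H\otimes V_1\to V_2$. We obtain a variation $V$ of rank $n$ and geometric origin, with a non-split sequence
\[0\to V_2\to V\to V_1\otimes L\to0.\]

The only nontrivial step of its Hodge filtration is $F^1$, which induces a hyperplane in $V_2$ and a line in the quotient. Its monodromy group $\bG$ maps onto $\SL_a\times\SL_b$. The kernel is a subrepresentation of $H_s$, and it is nonzero because $\bG$ is not reductive. So $\bG=(\SL_a\times\SL_b)\ltimes H_s$.

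\subsubsection{Computing the stabilizers}
Let $\cM\subset\End(\cV)$ consist of the endomorphisms which vanish on $V_2$ and are scalar on the quotient, and let $\cH\subset\cM$ consist of those with scalar zero. These are flat subspaces of dimensions $q+1$ and $q$, and $\cH$ is the space of rational sections of $H$. An element of $\cH$ lies in $A_0$ exactly when it maps the line into the hyperplane. So $\cH\cap A_0$ has codimension one in $\cH$. The sequence has a $K$-linear splitting compatible with $F^1$, so $\cM\cap A_0$ has codimension one in $\cM$.

Put $\cM_r=\cM\cap A_r$ and $\cM_{-1}=\cM$, and define $\cH_r$ similarly. Since $S$ is a curve, $\cM_{r+1}$ is the kernel of the linear map $\nabla:\cM_r\to\cM_{r-1}/\cM_r$. So the dimension of $\cM_r$ drops by at most one at each step, and likewise for $\cH_r$. As $H$ is irreducible, the dimension of $\cH_r$ drops at every step until it is zero. Hence
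\[\cH_{q-2}\neq0,\qquad\cH_{q-1}=0,\qquad\cM_{q-1}\neq0.\]
Since $\cH\subset\Lie\cG$, the first two statements give $\dim\cG_{q-2}>\dim\cG_\infty$. By Proposition \ref{prop:jets}, $K_\partial(\phi)$ is transcendental over $K_{q-2}(\phi)$, so Theorem \ref{thm:main}(c) is optimal.

The last two statements give an element $e\in\cM_{q-1}$ acting as the identity on the quotient. If $e$ were in $A_\infty$, then $\nabla e\in\cH\cap A_\infty=0$, and $e$ would split the extension. So $e\notin A_\infty$. Let $\zeta\neq1$ be an $a$-th root of unity. Then $1+(\zeta-1)e$ acts with determinant one on $V_2$ and on the quotient, so it belongs to $\cG$. It lies in $\cG_{q-1}$ but not in $\cG_\infty$. Hence $K_{q-1}(\phi)\neq K_\partial(\phi)$, so (b) is optimal. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
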